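\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem*{theos}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\G}{\mathrm{G}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Normal Geodesics in Banach Manifolds:\\ a Proof by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Arguill\`ere's theorem that the Hamiltonian curves of a weak sub-Riemannian structure on a Banach manifold are local geodesics. It uses the Banach fixed point theorem and one integration by parts, and only requires the symplectic gradient to be locally Lipschitz.
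\end{abstract}

\section*{Introduction}

On a sub-Riemannian manifold, one measures the length of the curves whose velocities belong to a prescribed family of subspaces. The metric defines a Hamiltonian $h$ on covectors, and short arcs of solutions to Hamilton's equations project to curves of minimal length. In finite dimensions, two arguments for this fact are relevant here.
\begin{itemize}
\item The standard one builds a \textit{calibration}, or a solution of the Hamilton-Jacobi equation \cite{LS,M,ABB,DSV}. One differentiates the Hamiltonian flow with respect to its initial condition, fills an open set with extremals by the inverse function theorem, and proves a Gauss lemma to see that their covectors make up a closed form.
\item J\'o\'zwikowski and Respondek \cite{JR} join the extremal to a competitor by a \textit{homotopy of controls}. Gr\"onwall estimates then bound the motion of the endpoint in terms of the energy of the difference of the controls.
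\end{itemize}
On a Banach manifold the metric may be \textit{weak}. The energy then does not control displacements in a chart, and estimates of the second kind are lost. Arguill\`ere \cite{A} treated this case with a calibration. Our aim is a simpler proof of the main theorem of that paper.

Section 1 recalls the setting. In Section 2, we prove the following statement, which is Theorem 7 of \cite{A} together with its strong case, Theorem 6.

\begin{theos}
Suppose that the normal Hamiltonian of a weak sub-Riemannian structure is defined on a dense sub-bundle $\tau M\subset T^*M$ and has a $\mathcal C^2$ symplectic gradient there, in the sense of (A1) and (A2) below. Then the integral curves of this gradient project to local geodesics. For a strong structure, they project to geodesics.
\end{theos}

We replace the constraint on the final point by a linear penalty, and show that \textit{every competitor can be exchanged for one that costs no more and is twice as close to the extremal}. Repeating the exchange proves the theorem. There is no flow to differentiate, no map to invert and no form to prove closed, and the metric is never compared with the norm of the chart.

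The exchange borrows an idea from optimization: a suitably modified adjoint equation gives a formula without remainder for the increment of the cost. Such formulas underlie the nonlocal improvement methods for controls that grew out of Krotov's theory \cite{Mo,BK}. The modification used here, averaging along a segment, is that of Sturm's averaged adjoint method, see \cite{LSt}. We apply it to the maximized Hamiltonian, which keeps the adjoint variable inside $\tau M$. To our knowledge, this device has not been used before to prove that extremals are minimizing.

Section 3 is not needed for the proof. It shows on an example that the theorem depends on the way sub-bundles of $T^*M$ are handled in \cite{A}.

\section{Weak structures and their Hamiltonians}

\subsection{Definitions}

Let $M$ be a smooth manifold modelled on a Banach space $\B$. All the notions of this section come from \cite{A}.

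\begin{defi}
A \textbf{weak sub-Riemannian structure} $(\h,\xi,g)$ consists of a smooth Banach bundle $\h\to M$, a smooth bundle morphism $\xi:\h\to TM$, and a smooth family of inner products $g_q$ on the fibers $\h_q$. We write $|u|_q=\sqrt{g_q(u,u)}$. The structure is \textbf{strong} if $|\cdot|_q$ defines the topology of $\h_q$ for every $q$.
\end{defi}

A \textbf{horizontal system} is a curve $(q,u):[a,b]\to\h$ with $\dot q=\xi_qu$ almost everywhere, where $q$ is $H^1$ and $u$ is $L^2$ in local trivializations. Its length and action are
$$
L(q,u)=\int_a^b|u|_q\,dt,\qquad A(q,u)=\frac12\int_a^b|u|_q^2\,dt .
$$

\begin{defi}
A horizontal system is a \textbf{local geodesic} if, for every $t_0$ and every $t_1>t_0$ close enough to $t_0$, its restriction to $[t_0,t_1]$ has minimal length among the horizontal systems that have the same endpoints and stay in some open neighbourhood of $q([t_0,t_1])$. It is a \textbf{geodesic} if this neighbourhood can be taken to be $M$.
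\end{defi}

\subsection{The normal Hamiltonian}

Let $\tau M\subset T^*M$ be a smooth dense sub-bundle. Thus each point lies in a chart $V\subset\B$ whose canonical coordinates restrict to a trivialization $\tau M_{|V}=V\times\G$, where $\G$ is a Banach space included continuously and densely in $\B^*$. We always work in such charts.

\begin{remark}\label{rem:sub}
This product form is implicit in \cite{A}. In Section 3.1 there, a symplectic gradient is said to be tangent to $\tau M$ when its second component belongs to $\tau_qM$. In the proof of Theorem 7, multiples of one fixed covector are placed in the fibers above all the nearby points of a hyperplane. See also Section \ref{sec:ex} below.
\end{remark}

\begin{defi}
The bundle $\tau M$ is \textbf{adapted} if, for each $(q,p)\in\tau M$, there is a vector $w(q,p)\in\h_q$ such that $p(\xi_qu)=g_q(w(q,p),u)$ for all $u\in\h_q$. The \textbf{normal Hamiltonian} is then $h(q,p)=\frac12|w(q,p)|_q^2$.
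\end{defi}

Expanding the last square, we find
\begin{equation}\label{eq:square}
p(\xi_qu)-h(q,p)=\tfrac12|u|_q^2-\tfrac12|u-w(q,p)|_q^2,\qquad u\in\h_q .
\end{equation}
The two hypotheses of \cite{A} read as follows.
\begin{itemize}
\item[(A1)] The map $w$ is smooth on $\tau M$.
\item[(A2)] The derivative $\partial_qh(q,p)\in\B^*$ always belongs to $\G$, and the symplectic gradient
$$
\nabla^\omega h(q,p)=\big(\xi_qw(q,p),\,-\partial_qh(q,p)\big)
$$
is a $\mathcal C^2$ map from $V\times\G$ to $\B\times\G$.
\end{itemize}
Differentiating \eqref{eq:square} in $q$ at $u=w(q,p)$ gives $-\partial_qh=\frac12\partial_qg_q(u,u)-(\partial_q\xi_qu)^*p$, which is the expression used in \cite{A}. For a strong structure, $\tau M=T^*M$ is adapted and satisfies both hypotheses, because $w(q,p)=g_q^{-1}\xi_q^*p$.

\section{Hamiltonian curves are local geodesics}

\begin{theo}\label{th:main}
Let $(\h,\xi,g)$ be a weak sub-Riemannian structure on $M$, and $\tau M$ an adapted sub-bundle satisfying (A1) and (A2). Let $\bar\gamma=(\bar q,\bar p):I\to\tau M$ be an integral curve of $\nabla^\omega h$, and put $\bar u=w(\bar q,\bar p)$. Then $(\bar q,\bar u)$ is a horizontal system and a \textbf{local geodesic}. If the structure is strong, it is a \textbf{geodesic}.
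\end{theo}

\begin{proof}
The system is horizontal since $\dot{\bar q}=\xi_{\bar q}\bar u$. Fix $t_*\in I$, take a chart around $\bar q(t_*)$ in which $\h$ is trivial, and give $\B\times\G$ the maximum norm. Choose $r,K>0$ such that $\nabla^\omega h$ is defined and $K$-Lipschitz on the closed ball $\mathcal B$ of radius $3r$ around $\bar\gamma(t_*)$. Let $J$ be an interval, neighbourhood of $t_*$ in $I$, of length at most $1/(2K)$, on which $\|\bar\gamma(t)-\bar\gamma(t_*)\|<r$. Let $U$ be the open ball of radius $r$ around $\bar q(t_*)$.

We show that the restriction of $(\bar q,\bar u)$ to any $[t_0,t_1]\subset J$ minimizes the length in $U$. Shift time so that $[t_0,t_1]=[0,T]$; then $KT\leq\frac12$. For horizontal systems on $[0,T]$ that start at $\bar q(0)$, set
$$
F(q,u)=A(q,u)-\bar p(T)\big(q(T)\big).
$$

\begin{lem}\label{lem:half}
Let $(q,u)$ be such a system, with $\|q-\bar q\|_\infty\leq\rho\leq2r$. There is a curve $\gamma=(x,p):[0,T]\to\mathcal B$ of class $\mathcal C^1$ such that $(x,w(\gamma))$ is a horizontal system starting at $\bar q(0)$, and
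$$
\|\gamma-\bar\gamma\|_\infty\leq\rho/2,\qquad F(x,w(\gamma))\leq F(q,u).
$$
\end{lem}

\begin{proof}
For continuous curves $\gamma=(x,p)$ in $\B\times\G$ with $\|\gamma-\bar\gamma\|_\infty\leq\rho$, define
$$
\Psi(\gamma)(t)=\left(\bar q(0)+\int_0^t\xi_xw(x,p)\,dt',\ \ \bar p(T)+\int_t^T\!\!\int_0^1\partial_qh\big((1-s)x+sq,\,p\big)\,ds\,dt'\right).
$$
At time $t'$, the components of $\nabla^\omega h$ are evaluated at points within $\rho$ of $\bar\gamma(t')$, hence in $\mathcal B$. Evaluating them at $\bar\gamma(t')$ instead would give $\bar\gamma(t)$. As $KT\leq\frac12$, we get
$$
\|\Psi(\gamma)-\bar\gamma\|_\infty\leq\tfrac12\rho,\qquad\|\Psi(\gamma)-\Psi(\gamma')\|_\infty\leq\tfrac12\|\gamma-\gamma'\|_\infty .
$$
So $\Psi$ has a fixed point $\gamma=(x,p)$, and $\|\gamma-\bar\gamma\|_\infty\leq\rho/2$. It is $\mathcal C^1$, and with $v=w(x,p)$ it satisfies
$$
\dot x=\xi_xv,\qquad \dot p(q-x)=h(x,p)-h(q,p),
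$$
the second equality being the fundamental theorem of calculus in $s$. By \eqref{eq:square},
$$
\begin{aligned}
\frac{d}{dt}\big[p(q-x)\big]&=\big[p(\xi_qu)-h(q,p)\big]-\big[p(\xi_xv)-h(x,p)\big]\\
&=\tfrac12|u|_q^2-\tfrac12|u-w(q,p)|_q^2-\tfrac12|v|_x^2 .
\end{aligned}
$$
Integrating, with $x(0)=q(0)$ and $p(T)=\bar p(T)$, we obtain
\begin{equation}\label{eq:gain}
F(q,u)-F(x,v)=\frac12\int_0^T|u-w(q,p)|_q^2\,dt\geq0 .
\end{equation}
\end{proof}

\paragraph{The action.} Let $(q,u)$ be a horizontal system on $[0,T]$ that goes from $\bar q(0)$ to $\bar q(T)$ inside $U$. Then $\|q-\bar q\|_\infty\leq2r$. Apply the lemma to $(q,u)$, then to the system it produces, and so on. This gives curves $\gamma_n=(x_n,p_n)$ that converge uniformly to $\bar\gamma$, with
$$
F(q,u)\geq F(x_n,w(\gamma_n))=\int_0^Th(\gamma_n)\,dt-\bar p(T)\big(x_n(T)\big)\ \longrightarrow\ F(\bar q,\bar u).
$$
Since $q(T)=\bar q(T)$, this means that $A(q,u)\geq A(\bar q,\bar u)$.

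\paragraph{The length.} Let $(q,u)$ be as above, but defined on any interval $[a,b]$. For $\varepsilon>0$, put $\ell=L(q,u)+\varepsilon(b-a)$ and use $\sigma(t)=\frac T\ell\int_a^t(|u|_q+\varepsilon)\,dt'$ as the new time. The new control $\tilde u=(u/\dot\sigma)\circ\sigma^{-1}$ is $L^2$ because $\dot\sigma$ is bounded from below. We get a horizontal system $(\tilde q,\tilde u)$ on $[0,T]$ with $|\tilde u|_{\tilde q}\leq\ell/T$. By the Cauchy-Schwarz inequality and the previous step,
$$
L(\bar q,\bar u)^2\leq2T\,A(\bar q,\bar u)\leq2T\,A(\tilde q,\tilde u)\leq\ell^2 .
$$
Letting $\varepsilon\to0$ shows that $(\bar q,\bar u)$ is a local geodesic.

\paragraph{The strong case.} If $r$ was chosen small enough, there is $c>0$ with $\|\xi_qu\|\leq c|u|_q$ above $U$. A horizontal system that starts at $\bar q(t_0)$ and leaves $U$ then has length at least $(r-\|\bar q(t_0)-\bar q(t_*)\|)/c$. Once $J$ is small enough, this exceeds the length of $(\bar q,\bar u)_{|J}$. Hence the restriction to $U$ can be dropped.
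\end{proof}

\begin{remark}
From (A1) and (A2), we only used that $w$ is continuous and that $\nabla^\omega h$ exists and is locally Lipschitz with values in $\B\times\G$.
\end{remark}

\begin{remark}
The minimizer of the action in $U$ is unique. Suppose that $A(q,u)=A(\bar q,\bar u)$, and apply the lemma with $\rho=\|q-\bar q\|_\infty$. Both sides of \eqref{eq:gain} must vanish, so $q$ and $x$ solve the same Lipschitz Cauchy problem $\dot y=\xi_yw(y,p(t))$, $y(0)=\bar q(0)$. Then $q=x$ and $\rho\leq\rho/2$. Thus $\rho=0$, $\gamma=\bar\gamma$ and $u=w(q,p)=\bar u$.
\end{remark}

\section{An example: fibers that move with the base point}\label{sec:ex}

One might hope to drop the product form of Remark \ref{rem:sub}, and ask only for an abstract bundle mapped densely into $T^*M$ on which $h$ has a smooth symplectic gradient. The resulting statement is false.

\begin{propo}
There exist a weak sub-Riemannian structure on a Hilbert space $M$, a Hilbert bundle $E\to M$ and a smooth morphism $E\to T^*M$, injective with dense range on each fiber, with the following properties. The map $w$ is defined and smooth on $E$, the Hamiltonian $h$ has a smooth symplectic gradient on $E$, and some integral curve of this gradient does not project to a local geodesic.
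\end{propo}

\begin{proof}
Sequences are indexed by $n\geq1$. Take $M=\ell^2(\R^3)$, with points $q=(x_n,y_n,z_n)_n$, and $\h=M\times\ell^2(\R^2)$, with
$$
\xi_q(u,v)=(u_n\cosh y_n,\ v_n,\ u_n\sinh y_n)_n,\qquad|(u,v)|_q^2=\sum_n(u_n^2+n^{-4}v_n^2).
$$
Describe a covector $p=(p_n^x,p_n^y,p_n^z)_n$ by the numbers
$$
a_n=p_n^x\cosh y_n+p_n^z\sinh y_n,\qquad\zeta_n=p_n^x\sinh y_n+p_n^z\cosh y_n+in^2p_n^y .
$$
Put $s_n=x_n\cosh y_n-z_n\sinh y_n$. Let $E=M\times\ell^2(\R\times\mathbb C)$, and send $(q,a,\eta)\in E$ to the covector with the same $a_n$ and with $\zeta_n=e^{-n-in^2s_n}\eta_n$. On each fiber this map is injective, and its range contains the finitely supported sequences. We have $w=(u,v)$ with $u_n=a_n$ and $v_n=n^2\operatorname{Im}\zeta_n$.

Hamilton's equations are $\dot q=\xi_qw$, $\dot p_n^x=\dot p_n^z=0$ and $\dot p_n^y=-a_n\operatorname{Re}\zeta_n$. They give $\dot\zeta_n=-in^2a_n\zeta_n$ and $\dot s_n=a_n+v_n(x_n\sinh y_n-z_n\cosh y_n)$. On $E$ they therefore read
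$$
\dot q=\xi_qw,\qquad\dot a_n=v_n\operatorname{Re}\zeta_n,\qquad\dot\eta_n=in^2v_n(x_n\sinh y_n-z_n\cosh y_n)\eta_n .
$$
For every $k$, the map $s\mapsto(n^ke^{-n-in^2s_n})_n$ is smooth from $\ell^\infty(\R)$ to $\ell^\infty(\mathbb C)$, since $\sup_nn^{k+2j}e^{-n}<\infty$ for all $j$. The termwise product $\ell^\infty\times\ell^2\to\ell^2$ is continuous. It follows that the morphism, the map $w$ and this vector field are smooth.

One integral curve is $x_n=t/n$, $y_n=z_n=0$, $a_n=1/n$, $\eta=0$, and its speed is constant. Given $T>0$, choose $n>2\pi/T$ and change only the $n$-th factor, by taking
$$
y_n=\delta\sin(2\pi t/T),\qquad u_n=1/(n\cosh y_n),\qquad v_n=\dot y_n .
$$
Then $x_n$ is unchanged and $z_n(T)=\frac1n\int_0^T\tanh y_n\,dt=0$, so the endpoints on $[0,T]$ are the same. The action varies by
$$
\frac12\int_0^T\left(\frac{\dot y_n^2}{n^4}-\frac{\tanh^2y_n}{n^2}\right)dt=\frac{T\delta^2}{4n^2}\left(\frac{4\pi^2}{n^2T^2}-1\right)+O(\delta^4),
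$$
which is negative for small $\delta>0$. By the Cauchy-Schwarz inequality the new curve is strictly shorter, and it converges uniformly to the original one as $\delta\to0$.
\end{proof}

\end{document}
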